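\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\HH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\cF{\mathcal{F}}
\def\cZ{\mathcal{Z}}
\def\de{\delta}
\def\la{\lambda}
\def\Sym{\operatorname{Sym}}
\def\Sq{\operatorname{Sq}}
\def\Sk{\operatorname{Sk}}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\SO{\operatorname{SO}}
\def\Or{\operatorname{O}}
\def\Sp{\operatorname{Sp}}
\def\tr{\operatorname{tr}}
\def\rk{\operatorname{rk}}
\def\can{\operatorname{can}}
\def\var{\operatorname{var}}
\def\qed{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conj}[theorem]{Conjecture}

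\begin{document}

\title{\bf Monodromy groups of matrix singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the monodromy of the singular Milnor fibres of symmetric, square and skew-symmetric matrix singularities of any corank. This problem was posed by Goryunov, who solved it for symmetric matrices of corank 2.

In general the homology of such a fibre carries no invariant non-degenerate form. It acquires one when twisted by a generic power of the determinant, and we obtain a single Picard--Lefschetz formula for vanishing cycles of all coranks.

The untwisted monodromy group turns out to be block triangular, and its shape is a forest determined by the 1-jet of the family. The diagonal blocks of its Zariski closure are Weyl, orthogonal or symplectic groups, and we compute the unipotent radical. We prove that the monodromy group is arithmetic if the 4-jet of the family vanishes, or if the corank is large compared with the number of variables.

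We also realise the Shephard--Todd groups $G(4,2,\tau)$ and $G_{31}$ as twisted monodromy groups of simple matrix singularities.
\end{abstract}

The monodromy group of an isolated function singularity is generated by Picard--Lefschetz operators, which are written in terms of the intersection form. By theorems of Ebeling and Janssen \cite{E,J} this group is arithmetic, the only exceptions being among the hyperbolic singularities $T_{pqr}$. Here we build the corresponding theory for matrix singularities.

A matrix singularity is a germ of a map from $\CC^s$ to a space of symmetric, square or skew-symmetric matrices. Its singular Milnor fibre $V$ is the set on which a generic perturbation of the map takes degenerate values. By results of L\^e and Siersma \cite{Le,S}, it has the homotopy type of a wedge of $(s-1)$-spheres. For small $s$ the fibre is smooth, and its monodromy was studied in \cite{BGZ,GZ}. For larger $s$, Damon and Pike \cite{DP} gave a method of counting the spheres. Goryunov \cite{G} found the vanishing cycles, one kind for each corank, and described the monodromy of symmetric families of corank 2 by means of a smooth double cover of $V$. His construction also applies to the locus of rank at most one in larger symmetric families. He asked for an intersection form and a description of the monodromy in general.

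\medskip
Our aim is to answer this question. We proceed as follows.

Section \ref{Sbif} fixes the notation and reads the components of the bifurcation diagram off the 1-jet of the family.

In Section \ref{Sform} we deform $H_{s-1}(V;\ZZ)$ to a free $\ZZ[q^{\pm1}]$-module with a non-degenerate Hermitian or skew-Hermitian form. Theorem \ref{TPL} says that a vanishing cycle $\de$ of corank $c$ gives the operator
$$x\mapsto x-\prod_{i=0}^{c-1}\bigl(1-(-1)^{\beta i}q\bigr)\,\langle x,\de\rangle\,\de ,$$
where $\beta=1,2,4$ for the three types of matrices. The coefficient of $\de$ is a Laurent polynomial, and setting $q=1$ gives the integral monodromy of $V$. The form itself has poles at $q=1$, of orders depending on the corank.

Section \ref{Slink} computes intersections of cycles of different kinds and shows that the twisted monodromy group is Zariski dense in the general linear group.

Section \ref{Sgroup} contains the main result, Theorem \ref{Tmain}, which gives the structure of the monodromy group of $V$ for every matrix singularity.

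In Section \ref{Sar} we prove an analogue of the Ebeling--Janssen theorems. For each $s$, it covers all singularities of corank at least $2s+13$, and all singularities with zero 4-jet.

Section \ref{SST} gives a monodromy interpretation of the relation between simple matrices and Shephard--Todd groups discovered in \cite{G}.

\medskip
Twisted Picard--Lefschetz formulas go back to Pham and Givental \cite{P,Gi}. Vassiliev's stratified theory \cite{V1,V2} reduces local variation operators on any stratified space to transversal slices; Theorem \ref{TPL} may be seen as their evaluation for the matrix strata. The triangular structure in Section \ref{Sgroup} reflects the known structure of perverse sheaves and $\mathcal D$-modules on matrix spaces \cite{BG,R}. The alternative between finite and Zariski dense blocks is modelled on Deligne's theorem for Lefschetz pencils \cite{De}.

\section{Matrix families and bifurcation diagrams}\label{Sbif}

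Let $E=E_n$ be one of the spaces $\Sym_n$, $\Sq_n$, $\Sk_{2n}$, and set $\beta=1,2,4$ respectively. Let $f$ be the determinant, or the Pfaffian in the last case. For skew-symmetric matrices we halve all sizes, ranks and coranks, and let a symmetric matrix $S$ stand for $S\otimes J_2$, where $J_2=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The diagonal entries $x_{ii}$ are then the coefficients of the diagonal blocks $J_2$, and $\tr X$ is their sum.

In all three cases $f$ has degree $n$, and the stratum $\Delta_c$ of matrices of corank $c$ has codimension
$$N_c=\dim E_c=c+\beta c(c-1)/2 .$$
The ordinary trace of $YX$ identifies a matrix $Y$ with a covector. The conormal space to $\Delta_c$ at $X$ is $\{Y: XY=YX=0\}$.

Throughout, $M:(\CC^s,0)\to(E,0)$, $s\ge2$, is a germ with finite $\SL$ Tjurina number. We refer to \cite[Section 1]{G} for the equivalences; the condition $M(0)=0$ is no restriction up to stable equivalence. The map $M$ is transversal to the strata outside the origin. Fix a closed Milnor ball $B$, so that $M|_{\partial B}$ is also transversal to them.

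Let $\Lambda$ be a small ball in the space of polynomial maps $\la:\CC^s\to E$ of a large bounded degree, and put $M_\la=M+\la$. This deformation is versal, so it has the same monodromy as a miniversal one. The {\em bifurcation diagram} $\Sigma\subset\Lambda$ consists of those $\la$ for which $M_\la$ is not transversal to the strata. For $\la\notin\Sigma$ put
$$\phi=f\circ M_\la,\qquad V=B\cap\phi^{-1}(0),\qquad H=H_{s-1}(V;\ZZ)\simeq\ZZ^\mu .$$
The {\em monodromy group} $\Gamma\subset\GL(H)$ is the image of $\pi_1(\Lambda\setminus\Sigma)$.

Put $m(c)=s+1-N_c$. For a function $g$ with an isolated critical point on $\CC^{m(c)}$, let $M^g$ be the projection to $E_c$ of the hypersurface $\tr X=g(z)$. For this family $\mu$ is the Milnor number of $g$ \cite[Section 3.2]{G}. A Morse function gives the {\em $A_1$ singularity of corank $c$}. Its miniversal deformation is the projection to $E_c$ of
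\begin{equation}\label{Emodel}
\cZ_t=\{\tr X+z^2=t\}\subset E_c\times\CC^{m(c)},\qquad z^2=z_1^2+\dots+z_{m(c)}^2 .
\end{equation}

\begin{definition}{\em
Let $K\subset E$ be the annihilator of the image of $dM(0)$, and let
$$F_c=\{[Y]\in\PP K:\ \rk Y\le c\}.$$
For $1\le c\le n$ with $m(c)\ge0$, a {\em class of corank $c$} is a connected component of $F_c$. If $c<n$ and $m(c+1)\ge0$, its {\em parent} is the class of corank $c+1$ containing it.}
\end{definition}

\begin{prop}\label{Pcomp}
The components of $\Sigma$ of codimension one are in bijection with the classes. At a generic point of the component $\Sigma_v$ of a class $v$ of corank $c$, the map $M_\la$ has exactly one point of non-transversality, and this is an $A_1$ singularity of corank $c$.
\end{prop}

{\em Proof.} The conormal spaces $W$ of $\Delta_c$ form a Grassmannian or a product of two Grassmannians, of dimension $\beta c(n-c)=N_n-N_c-N_{n-c}$. Let $C_c$ be the set of all $(x,\la,W,[Y])$ with $Y\in W$ and
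$$M_\la(x)W=WM_\la(x)=0,\qquad Y\circ dM_\la(x)=0 .$$
These are $N_n-N_{n-c}+s$ independent affine conditions on $\la$. So $C_c$ is a manifold of dimension $\dim\Lambda-1$. It maps properly to $\Lambda$, and $\Sigma$ is the union of the images. The fibre over $0$ maps onto $F_c$ with connected fibres. Hence, for small $\Lambda$, there is one component $C_v$ of $C_c$ for each component $v$ of $F_c$, and its image $\Sigma_v$ is irreducible.

If $m(c)<0$, the maps $M_\la$ meeting $\overline{\Delta}_c$ have codimension at least 2. Let $m(c)\ge0$. At a generic point of $C_v$ the matrix $M_\la(x)$ has corank $c$, the covector $Y$ has rank $c$, and the 2-jet of $M_\la$ is otherwise generic. The singularity is therefore $A_1$ \cite[Section 3.1]{G}. The map $C_v\to\Lambda$ is an immersion there, with the tangent hyperplane $\{\dot\la:Y(\dot\la(x))=0\}$. This hyperplane determines $x$ and $[Y]$. So the $\Sigma_v$ are distinct hypersurfaces, and a generic point of each has just one preimage. \qed

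For instance, for a generic linear map $\CC^4\to\Sq_3$ the set $F_2$ is a cubic threefold and $F_1$ consists of its six nodes. So $\Sigma$ has seven components of codimension one.

\section{The intersection form}\label{Sform}

\subsection{Twisted vanishing homology}

Put $R=\ZZ[q^{\pm1}]$ and $U=B\setminus V$. The covering of $U$ on which $\log\phi$ is single-valued defines a local system $\cL$ of free $R$-modules of rank one. Here $q$ is the deck transformation adding $2\pi i$ to $\log\phi$. We consider the Borel--Moore homology
$$\HH=H_s^{BM}(U;\cL).$$
Its cycles may run into $V$, but have no boundary on $\partial B$. The group $\pi_1(\Lambda\setminus\Sigma)$ acts on $\HH$.

In the model (\ref{Emodel}) with $t>0$, the function $\phi$ has one critical point outside $V$, and it is Morse. Its thimble consists of the points with $z$ real and $X$ positive definite (real, Hermitian or quaternionic). The boundary of the thimble is Goryunov's vanishing sphere \cite[Sections 2 and 3.1]{G}. A path to a generic point of $\Sigma_v$ transports this thimble to an element $\de\in\HH$, defined up to a unit of $R$. We call it a {\em vanishing cycle of the class $v$}. Since $\Sigma_v$ is irreducible, such cycles form one monodromy orbit up to units.

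\begin{prop}\label{Pfree}
The module $\HH$ is free of rank $\mu$, and $\HH/(q-1)\HH=H$. It is generated by vanishing cycles.
\end{prop}

{\em Proof.} Let $\phi_0=f\circ M$, and choose $\rho>0$ small. The subsets $\{\phi_0\ne0\}$ and $\{0<|\phi_0|\le\rho\}$ of $B$ are both products with a half-open interval. Their Borel--Moore homology vanishes, and hence so does that of $\{|\phi_0|>\rho\}$. The last space survives a small perturbation. So we may replace $U$ by $\{0<|\phi|\le\rho\}$.

The strata and the non-zero levels of $f$ are $\SL$-orbits, and transversality to the orbits is an open condition. Therefore the levels of $\phi$ in question are transversal to $\partial B$. As in \cite{S}, the set $\{0<|\phi|\le\rho\}$ is obtained from $U_\eta=\{0<|\phi|\le\eta\}$, $\eta\ll\rho$, by attaching $s$-cells, the thimbles of $\phi$. The Borel--Moore homology of $U_\eta$ is zero. So that of $U$ is free on the thimbles and lies in degree $s$. For $q=1$ it equals $H_s(B,V)=H$.

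Now take a line in $\Lambda$ and a small disc $D$ in it meeting $\Sigma$ only at the origin. A generic small translate of $D$ crosses $\Sigma$ transversally at generic points. Let $U'$ be the union of the sets $U$ over this translate. The argument above applies to the family on $B\times D$. Indeed, all faces of $B\times D$ are transversal to the strata. Before the translation, $U'$ is the union of $\{\phi_0\ne0\}$ and of a fibration over $D\setminus0$, so its Borel--Moore homology is zero. We conclude that $H^{BM}_*(U';\cL)$ lies in degree $s+1$. Hence $H^{BM}_{s+1}(U',U;\cL)\to\HH$ is onto. Retract $D$ to a system of paths leading to the points of $\Sigma$. By excision, the image is generated by the local homology at the $A_1$ points, that is, by the cycles vanishing along these paths. \qed

The spaces $U_\eta$ and $\partial B\setminus V$ fibre over the circle by $\arg\phi$, the second one after an isotopy to $\la=0$. So their ordinary homology with coefficients in $\cL$ is $R$-torsion. Over $\QQ(q)$ we thus have
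$$\HH\simeq H_s(U;\cL)\simeq H_s(U,U\cap\partial B;\cL).$$

\begin{definition}{\em
The {\em intersection form} of $M$ is
$$\langle x,y\rangle=\varepsilon_s\sum_k(x\circ q^ky)\,q^k\in\QQ(q),\qquad x,y\in\HH .$$
Here $x$ is represented by a compact cycle over $\QQ(q)$, and $\circ$ is the intersection index on the covering. The sign $\varepsilon_s$ depends only on $s$ and is fixed below.}
\end{definition}

The form is monodromy invariant, and non-degenerate by Poincar\'e duality. It is linear in $x$, and $\langle y,x\rangle=(-1)^s\overline{\langle x,y\rangle}$, where $\bar q=q^{-1}$.

We say that $M$ is {\em adjacent} to $M'$ if some $M_\la$ has a singularity stably $\GL$-equivalent to $M'$. The inclusion of a small ball then maps the module of $M'$ to that of $M$. This map preserves the forms and takes vanishing cycles to vanishing cycles.

\subsection{The Picard--Lefschetz formula}

Put
$$p_c(q)=\prod_{i=0}^{c-1}\bigl(1-(-1)^{\beta i}q\bigr).$$

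\begin{theorem}\label{TPL}
Let $\de$ be a vanishing cycle of corank $c$. Then
\begin{equation}\label{Eself}
\langle\de,\de\rangle=\frac{1-(-1)^{m(c)}q^c}{p_c(q)} .
\end{equation}
The functional $\de^\vee=p_c\langle\,\cdot\,,\de\rangle$ takes values in $R$, and the monodromy along the corresponding simple loop is
$$T_\de(x)=x-\de^\vee(x)\,\de .$$
\end{theorem}

{\em Proof.} We prove (\ref{Eself}) in the model (\ref{Emodel}), writing $m=m(c)$.

\medskip
{\em The value at $q=0$.} Represent $\de$ by the thimble of $\log\phi$ over a horizontal ray going to the left. Represent it also by the thimble $\de'$ over a ray going to the left and slightly down. To get a compact representative of a multiple of $\de$, cut the thimbles at $|\phi|=\eta$ and add a chain over a vertical segment. The length of the segment does not depend on $\eta$, so any given $q^k\de'$ misses this chain when $\eta$ is small. Hence the Laurent expansion of $\langle\de,\de\rangle$ at $0$ is $\varepsilon_s\sum(\de\circ q^k\de')q^k$.

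The rays are disjoint for $k<0$. For $k=0$ the thimbles meet only at the Morse point, with an index $\pm1$ depending only on $s$. We take this index for $\varepsilon_s$. Then $\langle\de,\de\rangle=1$ at $q=0$.

\medskip
{\em The zeros and poles.} We work over the principal ideal domain $\QQ[q^{\pm1}]$. The manifold $\Omega=B\cap\{|\phi|\ge\eta\}$ has two boundary pieces, $\partial_0=\{|\phi|=\eta\}$ and $\partial_1=\Omega\cap\partial B$. The homology of $(\Omega,\partial_0)$ is freely generated by $\de$. By duality, that of $(\Omega,\partial_1)$ is freely generated by a class $\de^*$ dual to $\de$. A generator of $H_s(\Omega)$ modulo torsion maps to multiples $a_0\de$ and $a_1\de^*$, and $\langle\de,\de\rangle=\pm a_1/a_0$.

Let $\zeta_j$ be the alternating product of the orders of the modules $H_i(\partial_j)$. Let $\zeta$ be the same product for the torsion of $H_i(\Omega)$. The exact sequences of the two pairs give $\zeta_j=\zeta\, a_j^{(-1)^{s-1}}$ up to units. We normalise $\zeta_j$ by $\zeta_j(0)=1$. Then
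\begin{equation}\label{Ezeta}
\langle\de,\de\rangle=(\zeta_1/\zeta_0)^{(-1)^{s-1}} .
\end{equation}
Each $\zeta_j$ is a zeta function $\prod_i\det(1-qh|H_i)^{(-1)^i}$, where $h$ is the monodromy of $\phi$ around its zero level. For $\zeta_0$ we take $\phi$ on $\cZ_t$, and for $\zeta_1$ on $\cZ_0$. By quasi-homogeneity we may replace the ball by the whole space.

\medskip
{\em The zeta functions.} A compact torus acts on $E_c$ preserving $f$ and $\tr$. For square matrices it acts by conjugation by diagonal matrices. In the other two cases it is a maximal torus of $\SO_c$ or of the compact symplectic group, acting by $X\mapsto DXD^\top$. Lefschetz numbers of an equivariant map equal those of its restriction to the fixed locus. So we may compute both zeta functions on this locus, where
$$\phi=x_1^{d_1}\cdots x_k^{d_k},\qquad d_1x_1+\dots+d_kx_k+z^2=t .$$
For $\beta=2,4$ all $d_i$ equal 1. For $\beta=1$ they equal 2, except for one which equals 1 if $c$ is odd. In every case $\prod(1-q^{d_i})=p_c$ and $k\equiv N_c\pmod 2$. Put $\kappa=1$ if $k=1$, and $\kappa=0$ otherwise.

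Let $e_j$ be the Euler characteristic of $\{x_1+\dots+x_j+z^2=1\}\subset(\CC^*)^j\times\CC^m$. We have $e_0=1-(-1)^m$, $e_0+e_1=1$, and $e_{j-1}+e_j=0$ for $j>1$. For $t\ne0$ the divisor $\phi=0$ has normal crossings, so A'Campo's formula \cite{AC} gives
$$\zeta_0=\prod_i(1-q^{d_i})^{e_{k-1}}=p_c^{\,(-1)^{m+k}}(1-q^c)^\kappa .$$

For $t=0$ the monodromy is $(x,z)\mapsto(e^{2\pi i/c}x,e^{\pi i/c}z)$. Its orbits with $z=0$ have length $c$, and they form a space of Euler characteristic $(-1)^k+\kappa$. The other orbits have length $2c$, and their space maps to $\PP^{m-1}$ by $[z]$. The fibres of this map have Euler characteristic $0$ over the quadric $z^2=0$, and $(-1)^{k-1}$ elsewhere. The complement of the quadric has Euler characteristic 1 for odd $m$ and 0 for even $m$. Therefore
$$\zeta_1=\bigl(1-(-1)^mq^c\bigr)^{(-1)^{m+k}}(1-q^c)^\kappa .$$
Since $m+k\equiv s-1\pmod 2$, formula (\ref{Ezeta}) gives (\ref{Eself}).

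\medskip
{\em The operator.} The monodromy $T$ can be taken to be the identity outside a small ball around the $A_1$ point. So $T-1$ factors through the local module $R\de$, and $Tx=x-\xi(x)\de$ with $\xi(x)\in R$. The rotation $(e^{i\theta}X,e^{i\theta/2}z)$, $0\le\theta\le2\pi$, shows that $T\de=(-1)^mq^c\de$. As $T$ is an isometry and $\langle\de,\de\rangle\ne0$, the functional $\xi$ vanishes on $\de^\perp$. Hence
$$\xi(x)=\bigl(1-(-1)^mq^c\bigr)\frac{\langle x,\de\rangle}{\langle\de,\de\rangle}=\de^\vee(x).$$
\qed

\section{Intersections between the classes}\label{Slink}

\begin{lemma}\label{Lparent}
Let $w$ be the parent of a class $v$. There are cycles $\de$ of the class $v$ and $\de'$ of the class $w$ with $\de^\vee(\de')=1$.
\end{lemma}

{\em Proof.} Let $v$ have corank $c$. Among the points of $C_v$ where $M_\la(x)$ has corank $c+1$, choose a generic one. As $m(c+1)\ge0$, the singularity there is the projection to $E_{c+1}$ of a hypersurface
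$$x_{11}+\dots+x_{cc}+\psi(X,z)=0,$$
where $\psi$ has order 2 and a generic quadratic part. Give weight 2 to $y=x_{c+1,c+1}$ and to $z$, weight 4 to the upper left $c\times c$ block, and weight 3 to the other entries. After a linear change, the lowest weight part of $\psi$ is $y^2+z^2$. This part defines Goryunov's matrix singularity $B_2$. By \cite[Sections 3.3 and 4.1]{G}, it has $\mu=2$ and the miniversal deformation
$$x_{11}+\dots+x_{cc}+y^2+z^2+\la_1y+\la_0=0 .$$
The diagram consists of the parabola $\la_1^2=4\la_0$, of corank $c$, and the line $\la_0=0$, of corank $c+1$.

Rescaling by the weights makes our singularity a small deformation of $B_2$. It is not $A_1$, so it is $B_2$ itself. The covectors involved in its degenerations are close to $Y$. So the parabola lies in $\Sigma_v$ and the line in $\Sigma_w$.

Let $T$ and $T'$ be the standard generators for this diagram, acting on the local module of rank 2. Let $\de$ and $\de'$ be their cycles. The braid relation and the Cayley--Hamilton identity give
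$$0=(TT')^2-(T'T)^2=\operatorname{trace}(TT')\,(TT'-T'T).$$
The loop $(TT')^4$ is an orbit of the circle acting with our weights, so it acts as a scalar. The non-trivial eigenvalues of $T$ and $T'$ are
$$\alpha=(-1)^{m(c)}q^c,\qquad \alpha'=-(-1)^{\beta c}q\alpha .$$
If $T$ and $T'$ commuted, $(TT')^4$ would have two distinct eigenvalues. Hence
$$0=\operatorname{trace}(TT')=\alpha+\alpha'+\de^\vee(\de')\,\de'^\vee(\de).$$
Put $u=\de^\vee(\de')\in R$. The symmetry of the form gives $\de'^\vee(\de)=-\alpha\bar u\,p_{c+1}/p_c$, while $\alpha+\alpha'=\alpha\,p_{c+1}/p_c$. So $u\bar u=1$, and we may divide $\de'$ by the unit $u$. \qed

It remains to connect the classes which have no parent.

\begin{lemma}\label{Ltop}
If there is more than one class of the highest corank $e$, then $e=n-1$ and $s=N_n-2$. Any two such classes contain cycles with
$$\de^\vee(\de')\,\de'^\vee(\de)=q^{n-2}\bigl(q-(-1)^{\beta(n-1)}\bigr)^2 .$$
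\end{lemma}

{\em Proof.} We have $e<n$, since $F_n$ is a projective space. A section of an irreducible projective variety of dimension $d$ by fewer than $d$ hyperplanes is connected \cite[Section 3.3]{La}. Applied to the matrices of rank at most $e$, this gives the first of the inequalities
$$N_e+\beta e(n-e)-1\le\rk dM(0)\le s\le N_{e+1}-2=N_e+\beta e-1 .$$
So $e=n-1$, $s=N_n-2$ and $\dim K=2$. The classes of corank $e$ are the roots of the binary form $f|_K$.

Perturb the linear part of $M$ so that the roots become simple. The maps $M(\epsilon x)/\epsilon$ tend to the linear part, and transversal crossings of the diagram at $A_1$ points are stable. So it is enough to treat a linear embedding for which $K$ is spanned by the identity and a diagonal matrix with distinct entries $y_i$. The translates of its image are
$$\tr X=t_0,\qquad \textstyle\sum y_ix_{ii}=t_1 .$$
The line $t_0=1$ meets the diagram at the $n$ points $t_1=y_i$, each of them an $A_1$ point of corank $n-1$. By the proof of Proposition \ref{Pfree}, the corresponding cycles $\de_1,\dots,\de_n$ generate $\HH$. By homogeneity $T_1\cdots T_n=q^n$, for a suitable numbering. Taking determinants, we get $\mu=n-1$.

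Put $a_{ij}=\de_i^\vee(\de_j)$. Write this matrix as $A_++A_-$, where $A_+$ is its strictly upper triangular part. Lift the $T_i$ to the free module on the symbols $\de_j$. By Coxeter's identity, the product of the lifts is $(1+A_+)^{-1}(1-A_-)$. The module of relations between the $\de_j$ has rank one, so $1-A_--q^n(1+A_+)$ has rank at most one. Its principal $2\times2$ minors give
$$q^na_{ij}a_{ji}=\bigl((-1)^{m(n-1)}q^{n-1}-q^n\bigr)^2 ,$$
and $m(n-1)=\beta(n-1)$. \qed

We shall use the following theorem \cite[Theorem 1.4]{K}.

\medskip
(K) {\em If a connected irreducible complex linear algebraic group is normalised by a pseudo-reflection, then its derived group is $\SL$, $\SO$ or $\Sp$. It is $\SL$ if the determinant of the pseudo-reflection is not $\pm1$.}

\begin{corollary}\label{Cdense}
The twisted monodromy group of any matrix singularity is Zariski dense in $\GL(\HH\otimes\QQ(q))$.
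\end{corollary}

{\em Proof.} Give $q$ a transcendental complex value. The $\de^\vee$ span the dual space, so a non-zero invariant subspace contains a vanishing cycle. By the two lemmas it contains all of them. Thus the representation is irreducible. Each $T_\de$ generates a dense subgroup of a one-dimensional torus, so the closure of the group is connected and has infinite determinant. Now apply (K). \qed

\section{Monodromy of the singular Milnor fibre}\label{Sgroup}

\subsection{Levels and blocks}

We now set $q=1$, keeping the notation $\de$, $\de^\vee$, $T_\de$. The {\em level} of a cycle of corank $c$ is the order of vanishing of $p_c$ at $q=1$. It equals $c$ for square and skew-symmetric matrices, and $\lceil c/2\rceil$ for symmetric ones. For a cycle of level $k$ put
$$\de^\flat(x)=\bigl[(1-q)^k\langle x,\de\rangle\bigr]_{q=1}.$$
This is a non-zero rational multiple of $\de^\vee$. The symmetry of the form implies
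\begin{equation}\label{Elevel}
\begin{array}{ll}
\de^\flat(\de')=0 & \mbox{if $\de'$ has a lower level than $\de$},\\[2pt]
\de^\flat(\de')=(-1)^{s+k}\de'^\flat(\de) & \mbox{if both have level $k$}.
\end{array}
\end{equation}

\begin{definition}{\em
Put $\bar k=2k$ for symmetric matrices and $\bar k=k$ otherwise. A {\em block} $b$ of level $k$ is a non-empty set consisting of all the classes of level $k$ lying in one component $F_b$ of $F_{\bar k}$. We write $a<b$ if $a$ has a lower level than $b$ and $F_a\subset F_b$.}
\end{definition}

The blocks form a forest which depends only on the 1-jet of $M$. For square and skew-symmetric matrices, a block is just a class.

Let $A_b\subset H_\QQ$ and $A_b^\vee\subset H_\QQ^*$ be the spans of the $\de$ and of the $\de^\vee$, taken over the cycles of the block $b$. By (\ref{Elevel}), the formula $(\de',\de)=\de^\flat(\de')$ defines a form on $A_b$ with the symmetry $\epsilon_b=(-1)^{s+k}$. Let $L_b$ be the quotient of $A_b$ by the radical of this form.

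\begin{prop}\label{Pblocks}
(a) The cycles of any one class in $b$ span $A_b$, and their functionals span $A_b^\vee$. If $b$ has more than one class, then $L_b\ne0$. If $a<b$, then $A_a\subset A_b$ and $A_b^\vee\subset A_a^\vee$.

(b) Let $\de$ and $\de'$ be cycles of blocks $a$ and $b$. Then $\de^\vee(\de')=0$ unless $a\le b$.
\end{prop}

{\em Proof of (a).} Suppose $\de^\vee(\de')\ne0$. Then $T_\de\de'-\de'$ is a non-zero multiple of $\de$, and $\de^\vee T_{\de'}-\de^\vee$ is a non-zero multiple of $\de'^\vee$. By Lemma \ref{Lparent}, this applies to a class and its parent. Within one level it applies in both directions, by (\ref{Elevel}).

A block with several classes usually consists of a class of even corank and its children. The only other possibility is that of Lemma \ref{Ltop}, with $\beta=1$ and $n$ even. The product computed there equals 4 at $q=1$. All the claims follow. \qed

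\subsection{Incomparable blocks}

Part (b) needs constructible sheaves, for which we follow \cite{KS}.

Let $Q$ be a complex of $\CC$-sheaves on $E$, constructible for the corank stratification. Pull it back to $\mathring B\times\Lambda$, and let $\cF(Q)$ be the direct image with proper supports on $\Lambda$. It is locally constant outside $\Sigma$. Let $\gamma$ be a path defining a cycle $\de$ of corank $c$. It gives a vanishing cycle complex $\Phi_\gamma(Q)$ and natural maps
$$\can_\gamma:\cF(Q)_\la\to\Phi_\gamma(Q),\qquad \var_\gamma:\Phi_\gamma(Q)\to\cF(Q)_\la ,$$
whose composition is $T-1$. The complex $\Phi_\gamma(Q)$ is computed locally at the $A_1$ point. It is zero unless the microsupport of $Q$ contains the conormal bundle of $\Delta_c$.

Let $\cP=Rj_*\CC$, where $j$ is the inclusion of the invertible matrices. By Verdier duality, $\cF(\cP)_\la=H\otimes\CC$, placed in degree $s$. The map $\var_\gamma$ factors through the compactly supported cohomology of the local fibre, which for $\cP$ is the local group $\CC\de$. The cone of this local map is, up to a shift, the costalk of the pulled back complex at the $A_1$ point of the one-parameter family. This costalk is zero for $Rj_*\CC$. So $\Phi_\gamma(\cP)=\CC\de$, and $\can_\gamma$ is the local variation $-\de^\vee$ of Theorem \ref{TPL}. In particular,
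\begin{equation}\label{Ecan}
\de^\vee(\de')=-\can_\gamma\circ\var_{\gamma'} .
\end{equation}

\begin{lemma}\label{LCayley}
Let $0\le c<n$, with $\beta c$ even. There is a morphism $\cP_c\to\cP$ of constructible complexes which is an isomorphism outside $\overline\Delta_{c+1}$, and such that the microsupport of $\cP_c$ contains only covectors of rank at most $c$.
\end{lemma}

{\em Proof.} Let $\cP_c$ be the de Rham complex of the $\mathcal D$-submodule of $\mathcal O[1/f]$ generated by $f^{-\beta c/2}$. Let $g$ be a minor, or a sub-Pfaffian, of order $r$, and let $g^*$ be the complementary one. The Cayley identities \cite[Section 2.1]{CSS} state that
$$g(\partial)f^\alpha=\pm\prod_{i=0}^{r-1}(\alpha+\beta i/2)\cdot g^*f^{\alpha-1}.$$
So all $g(\partial)$ of order $c+1$ kill $f^{-\beta c/2}$, which bounds the microsupport. Near a matrix of corank $r\le c$, the function $f$ is a unit times the determinant or Pfaffian on $E_r$. Apply the identity to the latter. The product is non-zero for all integers $\alpha\le-\beta c/2$, so $f^{-\beta c/2}$ generates $\mathcal O[1/f]$ there. \qed

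{\em Proof of Proposition \ref{Pblocks}(b).} Let $k$ be the level of $\de'$, and $c=\bar k$. By (\ref{Elevel}) we may assume that the level of $\de$ is at most $k$. Since $a\not\le b$, we can split $F_c$ into disjoint closed sets $F$ and $F'$ containing the classes of $\de$ and $\de'$ respectively. In particular $c<n$. Both cycles have corank at most $c$, so we may compute (\ref{Ecan}) with $\cP_c$ in place of $\cP$.

The complex $\cP_c$ is conic, so it is the Fourier--Sato transform of a complex $Q$. The transform interchanges points and covectors in the microsupport \cite[Section 5.5]{KS}. Hence $Q$ is constructible for the rank stratification and is supported on $\{\rk Y\le c\}$. The stalk of $Q$ at the origin contributes only a constant complex. Up to this and a shift, $\cF(\cP_c)$ is the direct image with proper supports of
$$\mathcal Q=(Q|_S)_{\{\theta\le0\}}\quad\mbox{on }\ \mathring B\times S\times\Lambda,\qquad \theta=\operatorname{Re}Y(M_\la(x)),$$
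where $S$ is the unit sphere in $E$.

Call $(x,Y)$ critical for $\la$ if $\theta$ and its differential along the rank stratum of $B\times S$ vanish at $(x,Y)$. This means that
$$M_\la(x)Y=YM_\la(x)=0,\qquad Y\circ dM_\la(x)=0 .$$
There are no critical points for the strata of $\partial B\times S$, since $M_\la|_{\partial B}$ is transversal to the strata of $E$. For $\la=0$, the critical points in the support have $x=0$ and $[Y]\in F_c$.

Choose disjoint compact neighbourhoods $O$ and $O'$ of the parts of this set lying over $F$ and $F'$. Take their boundaries transversal to the strata and to the zero sets of $\theta$ in the strata. After shrinking $\Lambda$, this transversality holds for all $\la$, and all critical points in the support lie inside $O\cup O'$. The composition
$$\mathcal Q_{\mathring O'}\longrightarrow\mathcal Q\longrightarrow\mathcal Q_O$$
is zero. At the end point of $\gamma'$ all critical points lie inside $O'$. By Thom's isotopy lemma, the first arrow therefore induces an isomorphism on the vanishing cycles of the direct images along $\gamma'$. In the same way the second arrow induces an isomorphism along $\gamma$. By naturality, $\can_\gamma\circ\var_{\gamma'}$ factors through the zero composition. \qed

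The same complexes identify the blocks in two cases needed later.

\begin{lemma}\label{Lfirst}
Let $c$ be the lowest corank of its level.

(a) If $m(c)\le1$, then $\Gamma$ acts on each $L_b$ of this level through a finite group.

(b) For the family $M^g$ of corank $c$, with $m(c)\ge1$, the space $H_\QQ$ with its vanishing cycles and monodromy is isomorphic to the vanishing homology of the function $g$.
\end{lemma}

{\em Proof.} The number $\beta(c-1)$ is even. Let $Q$ be the cone of $\cP_{c-1}\to\cP$. It is supported on $\overline\Delta_c$, and $\Phi_\gamma(\cP)\simeq\Phi_\gamma(Q)$ for paths of corank $c$. So the functionals $\de^\vee$ of corank $c$ factor through the equivariant map $H\otimes\CC\to\cF(Q)_\la$.

In case (a) all cycles of the level have corank $c$, and the set $M_\la^{-1}(\overline\Delta_c)$ is finite or empty and maps to $\Delta_c$. The group $\pi_1(\Delta_c)$ is finite, as $\Delta_c$ is an orbit of a simply connected algebraic group. So $\cF(Q)_\la$ has finite monodromy, and $L_b\otimes\CC$ is a subquotient of it.

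In case (b) the complex $Q$ is supported at the zero matrix, and its stalk is one-dimensional since $\Phi_\gamma(Q)$ is. So $\cF(Q)_\la$ is the homology of the Milnor fibre of $g$. After rescaling, our map sends each $\de$ to the corresponding vanishing cycle of $g$, up to sign. It is an isomorphism onto their span because $\mu=\mu(g)$. \qed

\subsection{The structure theorem}

Let $\Gamma_b$ be the image of $\Gamma$ in the isometry group of $L_b$. We write $\de\otimes\xi$ for the operator $x\mapsto\xi(x)\de$. Let $\mathfrak g_b$ be the span of the operators
$$\de\otimes\de'^\flat-\epsilon_b\,\de'\otimes\de^\flat$$
for all cycles $\de,\de'$ of the block $b$. Let $\mathfrak n_b\subset\mathfrak g_b$ consist of those which act on $L_b$ by zero. Finally, put
$$\mathfrak u=\sum_{a<b}A_a\otimes A_b^\vee .$$
By Proposition \ref{Pblocks}, this is a nilpotent associative algebra.

\begin{theorem}\label{Tmain}
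For any matrix singularity the following hold.
\begin{itemize}
\item[(a)] The homomorphism $\Gamma\to\prod_b\Gamma_b$ is onto, and its kernel is unipotent.
\item[(b)] If $L_b\ne0$, the group $\Gamma_b$ is absolutely irreducible. It is either a finite Weyl group, or Zariski dense in $\Or(L_b)$ or $\Sp(L_b)$.
\item[(c)] The group $\Gamma$ contains a lattice of the unipotent group $1+\mathfrak u$.
\item[(d)] The Zariski closure $G$ of $\Gamma$ has the Lie algebra
$$\sum_{\Gamma_b\ \rm infinite}\mathfrak g_b\ +\sum_{\Gamma_b\ \rm finite}\mathfrak n_b ,$$
and its unipotent radical has the Lie algebra $\sum_b\mathfrak n_b$.
\end{itemize}
\end{theorem}

{\em Proof.} Let $\Gamma^b$ be the normal subgroup generated by the operators $T_\de$ of the block $b$. The group $\Gamma$ is the product of these subgroups.

\medskip
(a) By Proposition \ref{Pblocks}(b), a cycle of a block $a\ne b$ can move $A_b$ only if $a<b$. It then lies in the radical of $A_b$. So $\Gamma^a$ acts trivially on $L_b$, which gives the surjectivity.

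Number the blocks in order of increasing level, and filter $H_\QQ$ by the partial sums of the $A_b$. The filtration is exhaustive by Proposition \ref{Pfree}. The functionals of $b$ kill all the earlier spaces. So the quotient corresponding to $b$ is an extension of $L_b$ by a trivial representation. Hence the kernel is unipotent.

\medskip
(b) A non-zero invariant subspace of $L_b\otimes\CC$ contains a cycle, and hence its whole class. By Proposition \ref{Pblocks}(a) it is the whole space. A finite irreducible reflection group over $\QQ$ is a Weyl group.

Let $\Gamma_b$ be infinite. In the skew-symmetric case its closure is generated by one-parameter groups of transvections. So the closure is connected, and (K) applies.

In the symmetric case, decompose $L_b\otimes\CC$ into isotypic components for the identity component of the closure. They are permuted transitively. If there are several, some reflection interchanges two of them, so they are all lines. A reflection interchanging the characters $\chi$ and $\chi'$ also interchanges their inverses, so $\chi'=\chi^{-1}$. Then $\dim L_b=2$ and the closure is $\Or_2$. If there is only one component, it is the tensor product of an irreducible representation of dimension at least 2 and a multiplicity space. The elements of $\Gamma_b$ act on it as tensor products. A reflection can do so only if the multiplicity is one, and (K) applies again.

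\medskip
(c) Let a class $v$ have level $k$, and let its parent $w$ have level $k+1$. Take $\de$ and $\de'$ from Lemma \ref{Lparent}. Then $\de^\vee(\de')=1$ and $\de'^\vee(\de)=0$, so
$$T_{\de'}^{-1}T_\de T_{\de'}T_\de^{-1}=1+\de\otimes\de'^\vee .$$
Operators of levels above $k$ fix all cycles of levels at most $k$. So the operators of levels at most $k$ generate a group transitive on the cycles of $v$, up to sign. This group fixes $\de'^\vee$. Conjugating by it, and then by $\Gamma$, we see that $\Gamma$ contains $1+\de\otimes\de'^\vee$ for {\em all} $\de$ in $v$ and $\de'$ in $w$. By Proposition \ref{Pblocks}(a), the logarithms of these elements, for all such $v$, span $\mathfrak u$. A Zariski dense group of integer matrices in a unipotent group is a lattice.

\medskip
(d) Fix $b$, and assume first that $L=L_b\ne0$. Let $\hat A\subset H_\QQ\oplus H_\QQ^*$ be the span of the pairs $\hat\de=(\de,\de^\flat)$ of the block. It inherits the form from $A_b$. Let $Z$ be its radical, so that $\hat A/Z=L$. The space $\hat A\otimes\hat A$ is an algebra with involution:
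$$(x\otimes y)(x'\otimes y')=(x',y)\,x\otimes y',\qquad (x\otimes y)^*=\epsilon_b\,y\otimes x .$$
It acts on $\hat A$, and also on $H_\QQ$, where $\hat\de\otimes\hat\de'$ acts as $\de\otimes\de'^\flat$.

Let $\mathcal U$ be the group of elements $1+\xi$ with $(1+\xi)(1+\xi^*)=1$. Let $\mathcal N$ be the kernel of its action on $L$. The Lie algebras of these two groups map onto $\mathfrak g_b$ and $\mathfrak n_b$. The group $\mathcal N$ is a central extension of $Z\otimes L$ by $\Lambda^2Z$ or $S^2Z$. Since $L\ne0$, this central subgroup is the commutator subgroup. The operators $T_\de$ lift to $\mathcal U$. Let $\hat\Gamma$ be the group generated by the lifts, and $\hat G$ its Zariski closure.

As $L$ is absolutely irreducible, the image of $\hat G\cap\mathcal N$ in $Z\otimes L$ is $Z_0\otimes L$ for a subspace $Z_0$. So $\hat G$ acts on $\hat A/Z_0$ through the closure of $\Gamma_b$, which is reductive. Therefore the extension
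\begin{equation}\label{Esplit}
0\to Z/Z_0\to\hat A/Z_0\to L\to0
\end{equation}
splits. Each $\hat\de$ lies in the image of $T_\de-1$, and hence in the summand $L$. The $\hat\de$ span $\hat A$, so $Z_0=Z$. It follows that $\hat G\supset\mathcal N$. By (b), the Lie algebra of the closure of $\Gamma^b$ is then $\mathfrak g_b$ or $\mathfrak n_b$, as required.

Now let $L_b=0$. Then $\Gamma^b$ is generated by commuting unipotent elements, whose logarithms lie in $\mathfrak g_b=\mathfrak n_b$. The block is a single class. By Proposition \ref{Pblocks}(b), the monodromy changes its cycle $\de$ only by elements of $\sum_{a<b}A_a$, and changes $\de^\vee$ only by elements of $\sum_{a>b}A^\vee_a$. Hence $\mathfrak g_b\subset\QQ\,\de\otimes\de^\vee+\mathfrak u$, which lies in the Lie algebra of $G$ by (c).

Summing over the blocks gives the first claim. The second follows from (a) and (b). \qed

\begin{corollary}
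Suppose that $\sum_b\dim L_b=\mu$. Then $\Gamma$ has finite index in the group of all automorphisms of the lattice $H$ which preserve every $A_b$ and its radical, and act on every $L_b$ by an element of $\Gamma_b$.
\end{corollary}

{\em Proof.} There are no trivial composition factors. So $A_b$ has the factors $L_a$ with $a\le b$, and $A_b^\vee$ has the factors $L_a^*$ with $a\ge b$. An automorphism as above which is trivial on all $L_b$ therefore lies in $1+\mathfrak u$. Apply (a) and (c). \qed

\begin{example}{\em
For symmetric families of corank 2 there is only one block. For odd $s$, the cycles of coranks 1 and 2 have $(\de,\de)=2$ and $1$. They correspond to the long and short cycles of \cite[Section 5]{G}.}
\end{example}

\begin{example}{\em
The simple family $F_4^{\Sq_n}$ of \cite{G} has $\mu=4$ and two blocks, of coranks $n-1$ and $n$. It is adjacent to $A_2$ in each of these coranks. By Lemma \ref{Lfirst}(b), both spaces $L_b$ have dimension 2, one being symmetric and the other skew-symmetric. So $\Gamma$ is an extension of $S_3\times\SL_2(\ZZ)$ by $\ZZ^4$. The representation $H_\QQ$ is a non-split extension of two different irreducible self-dual representations. Hence it preserves no non-degenerate bilinear form.}
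\end{example}

\section{Arithmeticity}\label{Sar}

\begin{theorem}\label{Tar}
Assume that the 4-jet of $M$ is zero, or that $n\ge2s+13$. Then $\Gamma$ has finite index in $G\cap\GL(H)$.

Each level has at most one block $b$. If $c$ is its lowest corank, then $\Gamma_b$ is finite for $m(c)\le1$, and is an arithmetic subgroup of $\Or(L_b)$ or $\Sp(L_b)$ for $m(c)\ge2$.
\end{theorem}

We first find a large function singularity inside each block. For $m\ge2$ put
$$g_m=\left\{\begin{array}{ll}
z_1^3+z_2^4+z_3^2+\dots+z_m^2 & \mbox{for even }m,\\[2pt]
z_1^3+z_2^4+z_3^5+z_4^2+\dots+z_m^2 & \mbox{for odd }m.
\end{array}\right.$$

\begin{lemma}\label{Ladj}
Under the assumptions of the theorem, let $c\le n$ and $m=m(c)\ge2$. Then $M$ is adjacent to a family $M^g$ of corank $c$, where $g$ is semi-quasi-homogeneous with the principal part $g_m$.
\end{lemma}

{\em Proof.} Suppose that the 4-jet of $M$ is zero. Add to $M$ a small generic multiple of the block matrix $M^{g_m}\oplus I_{n-c}$. The result is stably equivalent to a family $M^g$, where $g=0$ is the preimage of the zero matrix \cite[Section 3.2]{G}. Here $g$ differs from $g_m$ by terms of order at least 5, and for odd $m$ the coefficient of $z_3^5$ stays non-zero. All other such terms have a higher weight than $g_m$.

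Now let $n\ge2s+13$. Let $u=(u_0,\dots,u_r)$ be the list of monomials
$$1,\ z_1,\dots,z_m,\ z_1^2,\ z_2^2,\ z_1z_2,\ z_1z_2^2,\ z_3^2,\ z_3^3 ,$$
with the last two omitted for even $m$. Then $g_m=u^\top Qu$ for a constant symmetric matrix $Q$, and the products $u_iu_j$ span the local algebra of $g_m$. For each $j>0$ choose a relation $u_j-z_iu_{j'}=0$ with $j'<j$. Let $C(z)$ be the $r\times(r+1)$ matrix of these relations. In the matrix
$$\begin{pmatrix}Q&C(z)^\top\\ C(z)&0\end{pmatrix}$$
the complement of the first row and column is invertible, and the Schur complement is $u^\top Qu$.

Attach this matrix to the generic traceless $c\times c$ matrix by identifying their first rows and columns and adding the corner entries. We obtain an affine-linear family in $s$ variables, stably equivalent to $M^{g_m}$. Its size is at most $c+2m+12\le2s+13$, and we increase it to $n$ by an identity block. Varying $Q$ shows that the constant matrices deform this singularity versally.

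Consider all linear maps $\CC^s\to E$ which have a translate with this singularity, versally deformed by the translations. This is the condition that a jet extension meets an orbit transversally at some point. So the set of such maps is constructible and open in the classical topology. It is non-empty, and hence dense. After a small perturbation, the linear part of $M$ belongs to it. By transversality, a translate of $M(\epsilon x)/\epsilon$ has the same singularity for small $\epsilon$. So a small translate of $M$ has it too. \qed

We use three known results.
\begin{itemize}
\item The monodromy group of $g_m$ has finite index in the isometry group of its Milnor lattice \cite{E,J}. For even $m$ this lattice is symplectic of rank 6. For odd $m$ it has signature $(4,20)$, up to sign. In both cases it is non-degenerate and has a rational isotropic subspace of dimension 3.
\item Let a discrete Zariski dense subgroup of a simple real algebraic group of real rank at least 2 contain a lattice in the unipotent radical of a proper parabolic subgroup. Then it is a lattice (Benoist and Miquel \cite{BM}, extending work of Raghunathan, Venkataramana and Oh).
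\item A lattice in a simple real group of real rank at least 2 has zero first cohomology in every finite-dimensional representation in characteristic zero \cite[Chapter IX]{Ma}.
\end{itemize}

{\em Proof of Theorem \ref{Tar}.} Every $F_c$ is connected. In the first case $K=E$. In the second, the projective variety of matrices of rank at most $c$ has dimension at least $\beta(n-1)>s$. So each level has at most one block. The case $m(c)\le1$ is Lemma \ref{Lfirst}(a).

\medskip
{\em The diagonal blocks.} Let $m(c)\ge2$. By Lemmas \ref{Ladj} and \ref{Lfirst}(b), the vanishing homology of $g_m$ embeds in $L_b$ as a non-degenerate subspace. The group $\Gamma_b$ contains an arithmetic group of isometries of this subspace, acting trivially on its orthogonal complement. In particular $\Gamma_b$ is infinite, and so it is Zariski dense. Let $I$ be a rational isotropic 3-space in the subspace.

Write $x\diamond y$ for the operator $(\,\cdot\,,y)x-\epsilon_b(\,\cdot\,,x)y$. The group $\Gamma_b$ contains a lattice of $\exp(I\diamond I)$. For a Zariski dense set of $\gamma\in\Gamma_b$, the space $I\oplus\gamma I$ is non-degenerate. The lattices in $\exp(I\diamond I)$ and $\exp(\gamma I\diamond\gamma I)$ then generate a discrete Zariski dense subgroup of $\SO(3,3)$ or $\Sp_6$. By \cite{BM} this subgroup is a lattice. It preserves an integral structure, so it is an arithmetic group of isometries of $I\oplus\gamma I$.

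Fix a non-zero $e\in I$. The unipotent radical of the stabiliser of the line through $e$ is $\exp(e\diamond e^\perp)$. The Zariski closure of its intersection with $\Gamma_b$ contains $\exp(e\diamond y)$ for all $y\in e^\perp\cap(I\oplus\gamma I)$. By Zariski density, these $y$ span $e^\perp$. So the intersection is a lattice, and a second application of \cite{BM} shows that $\Gamma_b$ is arithmetic.

\medskip
{\em The unipotent radical.} We now know that $H^1(\Gamma_b,L_b)=0$ for every $b$. Repeat the proof of Theorem \ref{Tmain}(d), defining $Z_0$ by the span of the image of $\hat\Gamma\cap\mathcal N$. Then (\ref{Esplit}) is an extension of $\Gamma_b$-modules, and it splits by the vanishing of cohomology. So $\hat\Gamma\cap\mathcal N$ is Zariski dense in $\mathcal N$. For the blocks with $L_b=0$, that proof already used only unipotent elements of $\Gamma$.

Thus $\Gamma$ meets the unipotent radical of $G$ in a lattice. Its image in the reductive quotient is the arithmetic group $\prod\Gamma_b$. Hence $\Gamma$ has finite index in $G\cap\GL(H)$. \qed

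\section{Shephard--Todd groups as monodromy groups}\label{SST}

Consider the simple symmetric singularities ${\rm I}_\tau$, $\tau\ge2$, and ${\rm II}_4$, which have $n=3$ and $s=4$. Put $W=G(4,2,\tau)$ for the first, and $W=G_{31}$, $\tau=4$, for the second. According to \cite[Section 6]{G}, they have $\mu=\tau$, and all their vanishing cycles have corank 2. Moreover, their miniversal bifurcation diagram is the discriminant of $W$. This was obtained there by comparison with the odd functions of \cite{GB}. The group itself acts on the homology of the matrix family.

\begin{theorem}
At $q=i$, the twisted monodromy group of ${\rm I}_\tau$ or ${\rm II}_4$ is a reflection group in $\CC^\tau$ isomorphic to $W$.
\end{theorem}

{\em Proof.} We have $m(2)=2$, so the non-trivial eigenvalue of each $T_\de$ is $q^2$. At $q=i$ these operators are reflections of order 2. The group $W$ is the quotient of $\pi_1(\Lambda\setminus\Sigma)$ by the squares of the simple loops. So the representation factors through $W$, and we must show that it is faithful.

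The number $r$ of mirrors is $\tau(2\tau-1)$ or 60, so $r/\tau$ is odd. The rotation of the reflection representation through the angle $\pi$ defines a central loop, which has linking number $r$ with $\Sigma$. By Corollary \ref{Cdense} it acts on $\HH$ as a scalar. Its determinant is $q^{2r}$, so the scalar is $\pm q^{2r/\tau}$. For odd $\tau$ the determinant shows that the sign is $+$. For even $\tau$ the same is true, because the loop is the square of the central loop given by the angle $\pi/2$. Thus $-1\in W$ acts at $q=i$ as $-1$.

The group $G_{31}$ has a self-centralising normal 2-subgroup $4\circ2^{1+4}$ with cyclic centre. So each of its non-trivial normal subgroups contains $-1$, and the kernel is trivial.

In $G(4,2,\tau)$ the diagonal matrices form a self-centralising normal 2-subgroup. So a non-trivial kernel would contain a diagonal involution. But the $\tau$ diagonal reflections act as commuting reflections with product $-1$. Their images therefore generate a group of order $2^\tau$, and no diagonal involution acts trivially. \qed

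We end with what remains open. Some assumption is needed in Theorem \ref{Tar}: by Lemma \ref{Lfirst}(b), the square families $M^g$ with $g=T_{pqr}$ in three variables have the monodromy groups of these functions, most of which are not arithmetic. Outside the range of that theorem we have not determined which blocks are finite or arithmetic. We expect the hyperbolic signature to be the only obstruction to arithmeticity.

\begin{conj}
The monodromy group of a matrix singularity is arithmetic unless one of the forms on the spaces $L_b$ is symmetric and of hyperbolic signature.
\end{conj}

\end{document}
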